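# A short proof of the discrepancy bound for the spherical ensemble

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alishahi and Zamani proved that the $n$-point spherical ensemble has spherical cap discrepancy $O(n^{1/4}\sqrt{\log n})$ with probability at least $1-n^{-M}$, for every fixed $M$. We give a one-page proof with an explicit constant. One application of the arithmetic–geometric mean inequality bounds the fluctuations of the ensemble by those of $n$ independent pairs of points at distance about $n^{-1/2}$. Such a pair rarely straddles the boundary of a cap. A separate final section gives short proofs of their theorems on energies, minimum spacing and the largest empty cap.

## 1. Introduction

Take two independent $n\times n$ matrices $G_1,G_2$ with independent standard complex Gaussian entries. The *spherical ensemble* $P_1,\dots,P_n$ consists of the eigenvalues of $G_1^{-1}G_2$, listed in random order and mapped to the unit sphere $\mathbb S^2$ by inverse stereographic projection.

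Let $\sigma$ be the uniform probability measure on $\mathbb S^2$. A *cap* is the intersection of $\mathbb S^2$ with a closed half-space; the empty set and the whole sphere are allowed. Define the excess of a cap and the discrepancy by
$$
Z(C)=\#\{i:P_i\in C\}-n\sigma(C),\qquad \mathbf D=\sup_{C\text{ a cap}}|Z(C)|.
$$
The following is the main theorem of Alishahi and Zamani [1, Theorem 1.1], with an explicit constant.

**Theorem 1.** *For all $n\ge2$ and $M>0$,*
$$
\mathbf P\Big(\mathbf D>(M+14)\,n^{1/4}\sqrt{\log n}\Big)\le n^{-M}.
$$

### Previous results and proofs

Beck showed that every $n$-point set has discrepancy at least $cn^{1/4}$ [2], and that some have discrepancy $O(n^{1/4}\sqrt{\log n})$ [3]. The proof in [1] that the spherical ensemble attains this upper bound has four steps.

1. A Kostlan-type theorem on the moduli of the eigenvalues [9] represents the number of points in a cap as a sum of independent Bernoulli variables.
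2. Their parameters are identified with binomial tails through incomplete beta integrals. The variance is bounded by estimating and summing these tails.
3. Bernstein's inequality is applied to the Bernoulli sum.
4. A union bound is taken over a finite family of caps.

Beltrán, Marzo and Ortega-Cerdà [4] adapted this scheme to the harmonic ensemble. Its most general form, and the most direct that I know, is due to Beltrán, Etayo, Gigante, López-Gómez and Matzke [5]. Their result for $\mathbb{CP}^d$ gives the bound of [1] when $d=1$. They use the general Bernoulli representation of Hough, Krishnapur, Peres and Virág [9] in step 1, and estimate a double integral of the kernel in step 2. Steps 1 and 3 can alternatively be replaced by a concentration theorem of Breuer and Duits [7, Theorem 3.1], proved by expanding the logarithm of a Fredholm determinant in traces.

### What is new

The contribution is the proof. Lemma 2 below, whose proof is one chain of inequalities, reduces the problem for $n$ interacting points to a problem about one random pair. All that must be computed about that pair is its mean squared distance.

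This replaces steps 1–3. No Bernoulli representation, concentration theorem, series expansion, or tail estimate for binomials or for the kernel is used. We keep the union bound, which goes back to Beck, and carry it out by rounding four numbers to integers. The tools behind Lemma 2 are classical: Andréief's identity, symmetrization by Jensen's inequality, and the arithmetic–geometric mean inequality. I do not know an earlier source for the lemma itself.

Sections 2 and 3 contain the whole proof of Theorem 1. Section 4 treats the other three theorems stated in the introduction of [1]. No result proved in [1] is assumed.

## 2. The model

As in [1], we start from Krishnapur's description of the ensemble. For $p\in\mathbb S^2$ with stereographic coordinate $z$, and $0\le k<n$, put
$$
\varphi_k(p)=\sqrt{n\tbinom{n-1}{k}}\;\frac{z^k}{(1+|z|^2)^{(n-1)/2}},
\qquad
K(p,q)=\sum_{k=0}^{n-1}\varphi_k(p)\overline{\varphi_k(q)}.
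$$
Krishnapur's theorem [11] says that the correlation functions with respect to $\sigma$ are
$$
\rho_m(p_1,\dots,p_m)=\det\big(K(p_i,p_j)\big)_{i,j\le m}.
$$
In particular, $(P_1,\dots,P_n)$ has density $\frac1{n!}|\det(\varphi_k(p_i))|^2$. Since $K(p,p)=n$, each $P_i$ is uniform.

If $q$ has coordinate $w$, then
$$
1-\frac{|p-q|^2}{4}=\frac{|1+z\bar w|^2}{(1+|z|^2)(1+|w|^2)}.
$$
The binomial theorem therefore gives
$$
|K(p,q)|^2=n^2\big(1-|p-q|^2/4\big)^{n-1}. \tag{1}
$$

We also use Archimedes' theorem: if $x$ is a unit vector and $p$ has law $\sigma$, then $\langle x,p\rangle$ is uniform on $[-1,1]$. Equivalently, $|x-p|^2/4$ is uniform on $[0,1]$.

## 3. Proof of Theorem 1

Let $(U,V)$ be a pair of points with the symmetric density $|K(p,q)|^2/n$ with respect to $\sigma\otimes\sigma$, and let $R=|U-V|$. By (1) and Archimedes' theorem, $U$ is uniform, and given $U$ the variable $R^2/4$ has density $n(1-u)^{n-1}$ on $[0,1]$. Hence
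$$
R\text{ is independent of }U,\qquad \mathbf ER\le(\mathbf ER^2)^{1/2}=\frac{2}{\sqrt{n+1}}. \tag{2}
$$

### Step 1: comparison with independent pairs

**Lemma 2.** *Let $h:\mathbb S^2\to\mathbb R$ be bounded and measurable, and let $X=\sum_i h(P_i)$. Then*
$$
\mathbf E\,e^{X-\mathbf EX}\le\big(\mathbf E\,e^{h(U)-h(V)}\big)^n .
$$

*Proof.* For bounded $f\ge0$, let $T_f$ be the positive semidefinite $n\times n$ matrix with entries $\int f\varphi_j\overline{\varphi_k}\,d\sigma$. Expanding the determinant in the joint density and its conjugate gives Andréief's identity:
$$
\mathbf E\prod_i f(P_i)=\frac1{n!}\sum_{\pi,\tau}\operatorname{sgn}(\pi)\operatorname{sgn}(\tau)\prod_i (T_f)_{\pi(i),\tau(i)}=\det T_f. \tag{3}
$$
Put $A=T_{e^h}$ and $B=T_{e^{-h}}$. Directly from the definitions,
$$
\operatorname{tr}(AB)=\iint e^{h(p)-h(q)}|K(p,q)|^2\,d\sigma(p)\,d\sigma(q)=n\,\mathbf E\,e^{h(U)-h(V)}.
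$$
The eigenvalues of $AB$ are those of $A^{1/2}BA^{1/2}$, so they are nonnegative. Jensen's inequality, (3), and the arithmetic–geometric mean inequality give
$$
\mathbf E\,e^{X-\mathbf EX}\le \mathbf E\,e^{X}\;\mathbf E\,e^{-X}=\det(AB)\le\Big(\frac{\operatorname{tr}(AB)}n\Big)^n. \qquad\square
$$

### Step 2: one cap

Let $C=\{p:\langle x,p\rangle\ge a\}$ with $|x|=1$. If $U\in C$ and $V\notin C$, then $a\le\langle x,U\rangle<a+R$. By (2) and Archimedes' theorem,
$$
\delta:=\mathbf P(U\in C,\ V\notin C)\le\tfrac12\mathbf ER\le n^{-1/2}.
$$
By symmetry, $1_C(U)-1_C(V)$ takes each of the values $\pm1$ with probability $\delta$, and is otherwise $0$. For $0\le t\le1$ we have $e^{\pm t}\le1\pm t+t^2$. So Lemma 2 with $h=t1_C$ gives
$$
\mathbf E\,e^{tZ(C)}\le\big(1+\delta(e^t+e^{-t}-2)\big)^n\le e^{2t^2\sqrt n}.
$$
Take $t=n^{-1/4}\sqrt{\log n}$, which is at most $1$, and put $L=n^{1/4}\sqrt{\log n}$. Then $t^2\sqrt n=tL=\log n$, and Markov's inequality gives
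$$
\mathbf P\big(Z(C)>bL\big)\le n^{2-b}\qquad(b>0). \tag{4}
$$

### Step 3: all caps

Let $C=\{p:\langle x,p\rangle\ge a\}$, with $|x|=1$ and $|a|\le1$; all other caps have excess $0$. The opposite cap $C^-=\{p:\langle x,p\rangle\le a\}$ satisfies $-Z(C)\le Z(C^-)$. Hence $\mathbf D=\sup_C Z(C)$.

Round $nx$ to a nearest point $v\in\mathbb Z^3$, so that $|v-nx|<1$. Put $k=\lfloor na\rfloor$ and $C'=\{p:\langle v,p\rangle\ge k-1\}$. Then
$$
C\subseteq C'\subseteq\{p:\langle x,p\rangle\ge a-3/n\},
$$
so $Z(C)\le Z(C')+\frac32\le Z(C')+2L$.

The integers $v_1,v_2,v_3,k$ lie in $[-n,n]$. Thus at most $(2n+1)^4\le n^{10}$ caps $C'$ occur. Applying (4) to each of them with $b=M+12$ gives
$$
\mathbf P\big(\mathbf D>(M+14)L\big)\le n^{10}\cdot n^{-M-10}=n^{-M}.
$$
This proves Theorem 1. $\blacksquare$

**Remark.** Lemma 2 and its proof hold for every determinantal process whose kernel is an orthogonal projection of rank $n$. The link with the earlier proofs is the standard identity $\operatorname{Var}Z(C)=n\delta$, which we did not need.

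## 4. Energies, minimum spacing and the largest empty cap

This section is not used in the proof of Theorem 1. It proves Theorems 1.3, 1.5 and 1.2 of [1], in that order. These proofs shorten known arguments, and I claim no new method for them.

**Theorem 3** (Alishahi–Zamani).

**(a)** *For $n\ge2$ and $s<4$ with $s\ne2$,*
$$
\mathbf E\sum_{i\ne j}|P_i-P_j|^{-s}=\frac{2^{1-s}}{2-s}n^2-\frac{\Gamma(n)\Gamma(1-s/2)}{2^s\,\Gamma(n+1-s/2)}n^2 .
$$
*Moreover, with $\gamma$ denoting Euler's constant,*
$$
\mathbf E\sum_{i\ne j}|P_i-P_j|^{-2}=\frac{n^2\log n}4+\frac{\gamma n^2}4-\frac n8-\frac1{48}+O(n^{-2}),
$$
$$
\mathbf E\sum_{i\ne j}\log\frac1{|P_i-P_j|}=\Big(\frac12-\log2\Big)n^2-\frac{n\log n}2+\Big(\log2-\frac\gamma2\Big)n-\frac14+O(n^{-1}).
$$

**(b)** *For fixed $x>0$, the number $G$ of pairs $i<j$ with $|P_i-P_j|\le xn^{-3/4}$ converges in law to a Poisson variable with mean $x^4/64$.*

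**(c)** *Let $W_n$ be the largest surface area of a cap with no $P_i$ in its interior. Then $Y_n:=nW_n/(8\pi\sqrt{\log n})$ tends to $1$ in $L^s$ for every $s>0$.*

### Proof of (a)

Since $\rho_2=n^2-|K|^2$, formula (1) and Archimedes' theorem give
$$
\mathbf E\sum_{i\ne j}F\big(|P_i-P_j|^2/4\big)=n^2\int_0^1F(u)\big(1-(1-u)^{n-1}\big)\,du \tag{5}
$$
for measurable $F$ bounded below. Take $F(u)=2^{-s}u^{\alpha-1}$, where $\alpha=1-s/2>-1$. For $\alpha\neq0$, integration by parts gives
$$
\int_0^1u^{\alpha-1}\big(1-(1-u)^{n-1}\big)du
=\frac1\alpha-\frac{n-1}\alpha\int_0^1u^\alpha(1-u)^{n-2}du
=\frac1\alpha-\frac{\Gamma(\alpha)\Gamma(n)}{\Gamma(n+\alpha)}.
$$
This is the first formula.

For $\alpha=0$ the integral is the harmonic number $H_{n-1}$, so the expected energy is $n^2H_{n-1}/4$. For $F(u)=-\log2-\frac12\log u$, the identity $-\int_0^1(1-u)^{n-1}\log u\,du=H_n/n$ shows that (5) equals
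$$
-(n^2-n)\log 2+\tfrac12n^2-\tfrac12nH_n.
$$
Now insert $H_n=\log n+\gamma+\frac1{2n}-\frac1{12n^2}+O(n^{-4})$ and $H_{n-1}=H_n-\frac1n$. $\square$

### Proof of (b)

The proof in [1] follows Soshnikov's method as used in [6]: it introduces a thinned process and applies inclusion–exclusion. We compute the factorial moments of $G$ directly; compare [8] on the circle.

As in [1, 6], we use Fischer's inequality [10, §7.8]: the determinant of a positive semidefinite block matrix is at most the product of the determinants of its diagonal blocks. Thus a correlation function is at most the product of the correlation functions over any partition of its arguments.

Put $\varepsilon=x^2n^{-3/2}/4$, and call $p,q$ *close* if $|p-q|^2/4\le\varepsilon$. For large $n$, the points close to a given point form a set of measure $\varepsilon$. By (1), $\rho_2\le n^3\varepsilon$ on close pairs. By (5),
$$
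\mathbf EG=\frac{n^2}2\int_0^\varepsilon\big(1-(1-u)^{n-1}\big)du\sim\frac{n^3\varepsilon^2}4=\frac{x^4}{64}.
$$

Fix $k\ge1$. The product $G(G-1)\cdots(G-k+1)$ counts ordered $k$-tuples of distinct close pairs. Each tuple forms a graph with $k$ labelled edges and no isolated vertices, and there are finitely many types of such graphs. The expected number of tuples of a given type with $m$ vertices is at most the integral of $\rho_m$ over the configurations in which all its edges are close.

By Fischer's inequality, this integral is at most the product of the corresponding integrals over the connected components. In a component with $w$ vertices, bound $\rho_w$ by $n^{w-2}$ times $\rho_2$ of one edge, and integrate along a spanning tree. The component contributes at most
$$
n^{w-2}\cdot n^3\varepsilon\cdot\varepsilon^{w-1}=O(n^{1-w/2}).
$$
This is bounded for $w=2$ and tends to $0$ for $w\ge3$. So only tuples of disjoint pairs matter. With $\Omega$ the set of ordered close pairs,
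$$
\mathbf E\,G(G-1)\cdots(G-k+1)=2^{-k}\int_{\Omega^k}\rho_{2k}(p_1,q_1,\dots,p_k,q_k)\,d\sigma^{\otimes 2k}+o(1). \tag{6}
$$

We now replace $\rho_{2k}$ by $\prod_i\rho_2(p_i,q_i)$. Both lie between $0$ and $(n^3\varepsilon)^k$ on $\Omega^k$. The part of $\Omega^k$ where $|p_i-p_j|\le n^{-1/4}$ for some $i\ne j$ has measure $O(\varepsilon^kn^{-1/2})$, so it contributes $O(n^{-1/2})$ to either integral.

On the rest of $\Omega^k$, for large $n$, formula (1) gives $|K|\le ne^{-c\sqrt n}$ between points of different pairs, with an absolute $c>0$. Since $|K|\le n$ everywhere, expanding the determinant shows that the two integrands differ there by $O(n^{2k}e^{-c\sqrt n})$.

Hence (6) equals $(\mathbf EG)^k+o(1)$, which tends to $(x^4/64)^k$. These are the factorial moments of the stated Poisson law, and the method of moments finishes the proof. $\square$

### Proof of (c)

We follow the first and second moment scheme of [1, 6].

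*The hole probability.* By the Vandermonde formula, the joint density is proportional to $\prod_{i<j}|p_i-p_j|^2$, so it is rotation invariant. Let $\Delta_m$ be the probability that a given cap $C$ of $\sigma$-measure $m/n$ is empty. We claim that, for fixed $c>0$ and integers $m\sim2c\sqrt{\log n}$,
$$
\Delta_m=e^{-m^2/4+o(m^2)}=n^{-c^2+o(1)}. \tag{7}
$$

Use the coordinates $u=|z|^2/(1+|z|^2)$ and $\theta=\arg z$, which are independent and uniform under $\sigma$. Then
$$
\varphi_k=\sqrt{g_k(u)}\,e^{ik\theta},\qquad g_k(u)=n\tbinom{n-1}k u^k(1-u)^{n-1-k}.
$$
Here $g_k$ is the density of the $(k+1)$-st smallest of $n$ independent uniform variables on $[0,1]$. It follows that $T_1=I$, and that $T_{1-1_C}$ is diagonal for $C=\{u\le m/n\}$; this is Kostlan's observation. By (3),
$$
\Delta_m=\prod_{k=0}^{n-1}\beta_k,\qquad \beta_k=\int_{m/n}^1g_k(u)\,du=\mathbf P(S\le k),
$$
where $S$ is binomial with parameters $n$ and $m/n$.

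For $k<m$ the probabilities $\mathbf P(S=k)$ increase with $k$, so $\mathbf P(S=k)\le\beta_k\le m\,\mathbf P(S=k)$. Since $m^2=o(n)$, we have $\mathbf P(S=k)\sim e^{-m}m^k/k!$ uniformly in this range. Stirling's formula gives
$$
-\log\beta_k=m\,\psi(k/m)+O(\log m),\qquad \psi(y)=1-y+y\log y,
$$
with $\psi(0)=1$. As $\int_0^1\psi=\frac14$, these terms sum to $m^2/4+o(m^2)$.

For $k\ge m$, Markov's inequality gives $\beta_k\ge1/(m+1)$. Using $-\log\beta\le(1-\beta)/\beta$, we get
$$
0\le-\sum_{k\ge m}\log\beta_k\le(m+1)\,\mathbf E(S-m)_+\le(m+1)\sqrt m=o(m^2).
$$
This proves (7).

*Upper bound.* A cap of Euclidean radius $r\le2$ has $\sigma$-measure $r^2/4$. Fix $c>0$, and let $m$ be the largest integer with $(\sqrt m+1)^2\le2c\sqrt{\log n}$. If $Y_n>c$, some cap of radius greater than $2(\sqrt m+1)/\sqrt n$ has no $P_i$ in its interior. Every point within $2/\sqrt n$ of its centre is then the centre of an empty cap of measure $m/n$.

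So the set of centres of such empty caps has measure at least $1/n$ when $Y_n>c$. Its expected measure is $\Delta_m$. Markov's inequality and (7) give
$$
\mathbf P(Y_n>c)\le n\Delta_m=n^{1-c^2+o(1)}. \tag{8}
$$

*Lower bound.* Fix $0<c<1$ and put $m=\lceil2c\sqrt{\log n}\,\rceil$. Take a maximal family of disjoint caps of measure $m/n$. Doubling their radii covers the sphere, so there are at least $n/(4m)$ of them.

For two caps $C,C'$ of the family, put $A=T_{1_C}$ and $B=T_{1_{C'}}$. Then $A,B\ge0$, $A+B\le I$, and $\det(I-A)=\Delta_m>0$. Thus $0<I-A-tB\le I-tB$ for $0\le t<1$. Inversion reverses the order of positive definite matrices, so
$$
\frac d{dt}\log\frac{\det(I-A-tB)}{\det(I-tB)}
=\operatorname{tr}\Big(\big[(I-tB)^{-1}-(I-A-tB)^{-1}\big]B\Big)\le0 .
$$
Comparing $t=0$ with $t\to1$ gives $\det(I-A-B)\le\det(I-A)\det(I-B)$. By (3), the events that $C$ and $C'$ are empty have nonpositive covariance.

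The number $N$ of empty caps in the family therefore satisfies $\operatorname{Var}N\le\mathbf EN$. Chebyshev's inequality and (7) give
$$
\mathbf P(Y_n<c)\le\mathbf P(N=0)\le\frac1{\mathbf EN}\le\frac{4m}{n\Delta_m}=n^{c^2-1+o(1)}\longrightarrow0 .
$$
Together with (8), this shows that $Y_n\to1$ in probability.

Finally, given $s>0$, choose $c$ with $c^2>s+1$. Since $Y_n\le n$, (8) gives $\mathbf E[Y_n^s1_{\{Y_n>c\}}]\to0$. Bounded convergence on $\{Y_n\le c\}$ then gives $\mathbf E|Y_n-1|^s\to0$. $\square$
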